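\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.3in]{geometry}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\kk}{{}^{\kappa}\kappa}
\newcommand{\klk}{{}^{<\kappa}\kappa}
\newcommand{\Kk}{\mathrm{K}_\kappa}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\tr}{tr}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=2pc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
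\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title[The Hurewicz dichotomy without inaccessibles]{The Hurewicz dichotomy for definable sets\\ without inaccessible cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\"ucke, Motto Ros and Schlicht forced the Hurewicz dichotomy for $\mathbf\Sigma^1_1$ subsets of the generalized Baire space $\kk$. Its known extensions to all definable sets collapse an inaccessible cardinal. We show that no large cardinal is needed. If $\kappa=\kappa^{<\kappa}$ is uncountable and not weakly compact, then a ${<}\kappa$-directed closed, $\kappa^+$-Knaster partial order forces the dichotomy for all sets definable from a $\kappa$-sequence of ordinals. If $\kappa$ is weakly compact in the extension, then the same partial order yields the dichotomy for all ordinal definable sets and all $\mathbf\Sigma^1_1$ sets. These conclusions can be forced at all uncountable regular cardinals at once, preserving cofinalities, the $\GCH$ and supercompact cardinals.
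\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hurewicz proved that a Polish space fails to be $\sigma$-compact exactly when it contains a closed copy of ${}^\omega\omega$. Kechris and Saint-Raymond extended this to analytic sets: such a set is either covered by a $\sigma$-compact set or contains a closed copy of ${}^\omega\omega$ (see \cite[7.10 and 21.23]{Ke}). We study the consistency strength of the corresponding statement at uncountable cardinals.

Let $\kappa$ be an uncountable cardinal with $\kappa=\kappa^{<\kappa}$. The space $\kk$ carries the topology generated by the sets $N_s=\{x\in\kk\mid s\subseteq x\}$ for $s\in\klk$. A set is \emph{$\kappa$-compact} if each of its open covers has a subcover of size less than $\kappa$, and it is $\Kk$ if it is a union of $\kappa$ many $\kappa$-compact sets. A set is $\mathbf\Sigma^1_1$ if it is the projection $p[T]$ of the body $[T]$ of a tree $T$ on $\kappa\times\kappa$.

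\begin{definition}[\cite{LMS}]
A set $A\subseteq\kk$ satisfies the \emph{Hurewicz dichotomy} if it is contained in a $\Kk$ set or contains a closed subset of $\kk$ homeomorphic to $\kk$. It satisfies the \emph{strong Hurewicz dichotomy} if it is itself $\Kk$ or contains such a closed set.
\end{definition}

L\"ucke, Motto Ros and Schlicht \cite[Theorem 1.7]{LMS} showed that a ${<}\kappa$-directed closed, $\kappa^+$-Knaster partial order forces the Hurewicz dichotomy for $\mathbf\Sigma^1_1$ sets. They also obtained the strong dichotomy for these sets when $\kappa$ is not weakly compact, and a global version of their theorem \cite[Theorems 1.9 and 1.13]{LMS}.

Beyond $\mathbf\Sigma^1_1$ sets, the earlier results use the L\'evy collapse of an inaccessible cardinal to $\kappa^+$. In that model, Schlicht \cite{Sch} proved the $\kappa$-perfect set property for all sets definable from a $\kappa$-sequence of ordinals, which gives the Hurewicz dichotomy if $\kappa$ is not weakly compact. Schlicht and Szir\'aki \cite{SS} derived the Hurewicz dichotomy for these sets, at every $\kappa$, from their open dihypergraph dichotomy; they credit an earlier proof to a 2018 manuscript by the authors of \cite{LMS}. The corresponding global results collapse a proper class of inaccessible cardinals. The first question of \cite{LMS} asks whether the Hurewicz dichotomy for $\mathbf\Pi^1_1$ sets already yields an inner model with an inaccessible cardinal. We show that it does not, even if the dichotomy holds for all definable sets at all uncountable regular cardinals.

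A subtree of $\klk$ is \emph{perfect} if it is closed under unions of increasing sequences of length ${<}\kappa$ and every node has an extension with at least two immediate successors. It is a \emph{$\kappa$-Miller tree} if we can require $\kappa$ many immediate successors. We write $x\leq^*y$ if $x(i)\leq y(i)$ for all sufficiently large $i<\kappa$, and call a set \emph{eventually bounded} if it has a $\leq^*$-upper bound.

\begin{theorem}\label{thm:main}
Let $\kappa$ be an uncountable cardinal with $\kappa=\kappa^{<\kappa}$. There is a ${<}\kappa$-directed closed, $\kappa^+$-Knaster, weakly homogeneous partial order $\PP(\kappa)$ of size $2^\kappa$, uniformly definable from $\kappa$, such that the following statements hold in every $\PP(\kappa)$-generic extension of $V$.
\begin{enumerate}
\item\label{main1} Let $A\subseteq\kk$ be definable from an element of $V$ and a $\kappa$-sequence of ordinals. Then $A$ is contained in a $\Kk$ set or contains the body of a perfect tree. In particular, $A$ satisfies the Hurewicz dichotomy if $\kappa$ is not weakly compact.
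\item\label{main2} Let $\kappa$ be inaccessible, and let $A\subseteq\kk$ be $\mathbf\Sigma^1_1$ or definable from an element of $V$. Then $A$ is eventually bounded or contains the body of a $\kappa$-Miller tree. In particular, $A$ satisfies the Hurewicz dichotomy if $\kappa$ is weakly compact.
\end{enumerate}
\end{theorem}

Clause \ref{main1} covers all subsets of $\kk$ in $L(\mathcal P(\kappa))$. Forcing that is ${<}\kappa$-closed cannot make $\kappa$ weakly compact, so its last sentence applies whenever $\kappa$ is not weakly compact in $V$.

Clause \ref{main2} applies, for example, if $\kappa$ is strongly unfoldable and has been made indestructible as in \cite{Jo}. Strong unfoldability is compatible with $V=L$. By contrast, if $\kappa$ is weakly compact after a L\'evy collapse, then $(\kappa^+)^L<\kappa^+$, and so $0^\#$ exists by a theorem of Kunen.

If we let $2^\kappa$ grow, then we also obtain the strong dichotomy.

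\begin{theorem}\label{thm:strong}
Let $\kappa$ be an uncountable cardinal with $\kappa=\kappa^{<\kappa}$. There is a ${<}\kappa$-directed closed, $\kappa^+$-Knaster partial order $\PP^*(\kappa)$ forcing that every subset of $\kk$ definable from an element of $V$ and a $\kappa$-sequence of ordinals is $\Kk$ or contains the body of a perfect tree. If $\kappa$ is not weakly compact, then all these sets satisfy the strong Hurewicz dichotomy.
\end{theorem}

The homogeneity of $\PP(\kappa)$ allows us to treat all cardinals simultaneously.

\begin{theorem}\label{thm:global}
Assume the $\GCH$. There is a definable class forcing that preserves cofinalities, the $\GCH$ and supercompact cardinals, and forces the following for every uncountable regular $\kappa$.
\begin{enumerate}
\item If $\kappa$ is not weakly compact, then the Hurewicz dichotomy holds for all subsets of $\kk$ definable from an element of $V$ and a $\kappa$-sequence of ordinals.
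\item If $\kappa$ is weakly compact, then it holds for all subsets of $\kk$ that are $\mathbf\Sigma^1_1$ or definable from an element of $V$.
\end{enumerate}
\end{theorem}

Applying this to a model of $V=L$ without inaccessible cardinals answers the question above.

\begin{corollary}
If $\ZFC$ is consistent, then so is $\ZFC+\GCH$ together with the following statements. No inner model has an inaccessible cardinal. For every uncountable regular $\kappa$, every subset of $\kk$ definable from a $\kappa$-sequence of ordinals satisfies the Hurewicz dichotomy.
\end{corollary}

One case is left open. At weakly compact cardinals we do not obtain the dichotomy for sets defined from arbitrary \emph{new} parameters. Section~\ref{sec:failure} shows that it in fact fails for such a set in our models.

The proofs build on several known ideas. Shelah \cite[\S7]{Sh} used sweet forcings and amalgamation to obtain the Baire property for definable sets of reals without an inaccessible cardinal, and Stern \cite{St} developed a topological form of sweetness to study regularity properties. Our notion of sweetness is an uncountable variant of these and of the iterable sweetness in \cite{RS}. Our covering forcing combines the partial order $\KK(A)$ of \cite{LMS} with the scattered side conditions of \cite{RS}. The idea of adding a perfect set of generic filters with closed quotients is due to Schlicht \cite{Sch}. Iterations along highly symmetric index structures appear in \cite{KS,Sh2}. The main new point is that quotients which \cite{Sch} absorbs into a collapse can be absorbed into a single $\kappa^+$-Knaster partial order.

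\section{Basic results on trees and partial orders}\label{sec:basic}

We use the following results of \cite{LMS}, numbered as in the arXiv version.

\begin{fact}\label{fact}
\begin{enumerate}
\item If $\kappa$ is not weakly compact, then the body of every perfect tree contains a closed set homeomorphic to $\kk$ (Corollary 2.3 and Lemma 2.9).
\item Every $\Kk$ set is eventually bounded. If $\kappa$ is weakly compact, then every eventually bounded set is contained in a $\Kk$ set (Lemma 2.6).
\item The body of a $\kappa$-Miller tree is homeomorphic to $\kk$. If $\kappa$ is weakly compact, then every closed set homeomorphic to $\kk$ contains such a body (Proposition 2.11).
\item\label{fact4} Let $\kappa$ be inaccessible and let a ${<}\kappa$-closed partial order force $\dot x\in p[T]$. Suppose that for every condition $q$ there are unboundedly many $k<\kappa$ such that $q$ forces no bound below $\kappa$ on $\dot x(k)$. Then $p[T]$ contains the body of a $\kappa$-Miller tree in every ${<}\kappa$-closed forcing extension (Lemma 3.21 and Proposition 3.19).
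\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:tree}
Let $g\colon\kk\to\kk$ be continuous.
\begin{enumerate}
\item If $g$ is constant on no $N_s$, then its range contains the body of a perfect tree.
\item If $\kappa$ is inaccessible and no $g[N_s]$ is pointwise bounded, then the range of $g$ contains the body of a $\kappa$-Miller tree.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu=2$ in the first case and $\nu=\kappa$ in the second. For every $s$ there are $t\in\klk$ and points $y_\alpha\in N_s$, $\alpha<\nu$, such that $t\subseteq g(y_\alpha)$ and the values $g(y_\alpha)(\lh t)$ are pairwise distinct. To see this in the second case, take the least $k$ at which the values of $g[N_s]$ are unbounded, and note that $\{g(y)\res k\mid y\in N_s\}$ has size less than $\kappa$.

Define $s_c,t_c$ with $g[N_{s_c}]\subseteq N_{t_c}$ by recursion on $c\in{}^{<\kappa}\nu$, starting with $s_\emptyset=t_\emptyset=\emptyset$ and taking unions at limits. Given $s_c$, choose $t$ and the $y_\alpha$ as above. Put $t_{c^\frown\alpha}=g(y_\alpha)\res(\lh t+1)$, and let $s_{c^\frown\alpha}\supsetneq s_c$ be a sufficiently long initial segment of $y_\alpha$. The initial segments of the $t_c$ form a tree of the required kind. Each of its branches has the form $g(\bigcup_{\alpha<\kappa}s_{c\res\alpha})$ with $c\in{}^\kappa\nu$.
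\end{proof}

\begin{lemma}\label{lem:compact}
A $\kappa$-compact set $C$ of size at most $\kappa$ remains $\kappa$-compact after ${<}\kappa$-closed forcing.
\end{lemma}

\begin{proof}
Let $q$ force that $\dot{\mathcal U}$ is a cover of $C=\{x_\alpha\mid\alpha<\kappa\}$ by basic open sets. Choose a descending sequence $\langle q_\alpha\mid\alpha<\kappa\rangle$ below $q$ and $s_\alpha\subseteq x_\alpha$ with $q_\alpha\Vdash N_{s_\alpha}\in\dot{\mathcal U}$. Fewer than $\kappa$ of the sets $N_{s_\alpha}$ cover $C$, so some $q_\alpha$ forces that there is a subcover of size less than $\kappa$.
\end{proof}

We now introduce the partial orders from which $\PP(\kappa)$ is built. A \emph{meet} is a greatest lower bound. Directed families are nonempty.

\begin{definition}
A \emph{cell system} on a partial order $P$ is an increasing sequence $\B=\langle\B_i\mid i<\kappa\rangle$ of families of subsets of $P$, called \emph{cells}, which together cover $P$. We require $|\B_i|<\kappa$ if $\kappa$ is inaccessible, and $|\B_i|\leq\kappa$ otherwise.
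\begin{enumerate}
\item A sequence $\langle p_i\mid i<\kappa\rangle$ is \emph{convergent} if some cell contains all its terms and the following holds for all sufficiently large $i$. If $\kappa$ is inaccessible, then $p_i$ lies in every member of $\B_i$ that contains $p_0$. If $\kappa$ is not inaccessible, then $p_i=p_0$.
\item $\B$ is \emph{sweet} if every convergent sequence has a meet, and this meet lies in every cell that contains all terms of the sequence.
\item $P$ is \emph{sweet} if it has a sweet cell system and every directed family of size less than $\kappa$ has a meet.
\end{enumerate}
A family of conditions is \emph{tame} if it is directed of size less than $\kappa$ or is a convergent sequence.
\end{definition}

Every nonempty subset of a cell of size less than $\kappa$ is the range of a convergent sequence. Hence sweet partial orders satisfy the $\kappa^+$-chain condition. Closing each $\B_i$ under intersections of fewer than $\kappa$ sets changes neither the convergent sequences nor sweetness. If this has been done and $\kappa$ is inaccessible, then for all large $i$ there is a least member $\B_i(p)$ of $\B_i$ containing $p$.

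\begin{definition}
An order-preserving map $\pi\colon Q\to P$ with dense range is a \emph{projection} if for all $p\leq\pi(q)$ there is $q'\leq q$ with $\pi(q')\leq p$. It is a \emph{sweet projection} if moreover $Q$ is sweet and has a sweet cell system, called a \emph{witness}, such that $\pi$ maps the meet of every tame family to the meet of its image. A set $D\subseteq P$ is a \emph{sweet dense subset} if its inclusion into $P$ is a sweet projection.
\end{definition}

\begin{lemma}\label{lem:proj}
\begin{enumerate}
\item Compositions of sweet projections are sweet projections.
\item Open dense subsets of sweet partial orders are sweet dense subsets.
\item If $\pi\colon Q\to P$ is a sweet projection and $D\subseteq P$ is a sweet dense subset, then $\pi^{-1}[D]$ is a sweet dense subset of $Q$, and $\pi$ restricts to a sweet projection $\pi^{-1}[D]\to D$.
\end{enumerate}
\end{lemma}

\begin{proof}
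For (2), restrict the cells. For (1) and (3), let $\mathcal A$ be a witness for $\pi\colon Q\to P$. Let $\B$ be a witness for the second projection, respectively for the inclusion of $D$. Put
\[
\mathcal C_i=\{W\cap\pi^{-1}[U]\mid W\in\mathcal A_i,\ U\in\B_i\}.
\]
A $\mathcal C$-convergent sequence is $\mathcal A$-convergent and has a $\B$-convergent image. Since $\pi$ preserves its meet, $\mathcal C$ is sweet and is the required witness.

In (3) it remains to see that $\pi^{-1}[D]$ is dense. Below a given condition, choose descending $q_n\in Q$ and $d_n\in D$ with $\pi(q_{n+1})\leq d_n\leq\pi(q_n)$. Then $\pi(\bigwedge_nq_n)=\bigwedge_nd_n\in D$.
\end{proof}

To control the size of our forcing, we only use sweet partial orders from a fixed set $M$. Let $C_0=\mathrm H(\kappa^+)$, let $C_{\alpha+1}$ consist of the subsets of $C_\alpha$ that have size at most $\kappa$ or are definable with parameters over $\langle C_\alpha,\in\rangle$, and take unions at limits. We let
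\[
M=C_{\kappa^+}\quad\text{for Theorem \ref{thm:main}},\qquad M=\mathrm H((2^\kappa)^+)\quad\text{for Theorem \ref{thm:strong}}.
\]
The first set has size $2^\kappa$ and is computed correctly by every inner model closed under $\kappa$-sequences. Both sets are transitive, contain all their subsets of size at most $\kappa$, and are closed under $a\mapsto[a]^{\leq\kappa}$ and under definitions with bounded quantifiers.

From now on, \emph{sweet partial orders, sweet projections and their cell systems are required to belong to $M$}. Those constructed below are defined from given ones by quantifying over conditions, cells, elements of $\mathrm H(\kappa^+)$ and $\kappa$-sequences of such objects. This includes quantifying over names for elements of $\mathrm H(\kappa^+)$, since these are coded by $\kappa$-sequences of conditions. So they again belong to $M$, and we will not repeat this each time.

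\section{A homogeneous partial order}\label{sec:hom}

A \emph{type} over a partial order $P$ is a pair $(Q,R)$, where $Q$ is a partial order, $R\subseteq P\times Q$ carries the product order, and $(r,q)\mapsto r$ is a sweet projection from $R$ to $P$. Every sweet projection $\pi\colon Q\to P$ gives a type, with $R=\{(\pi(q),q)\mid q\in Q\}$. Our forcing realizes every type many times.

\begin{definition}
By recursion on rank, we define \emph{coordinates} $\xi$ and partial orders $P_u$.
\begin{enumerate}
\item A coordinate is a quadruple $\xi=\langle m_\xi,Q_\xi,R_\xi,j\rangle\in M$, where $m_\xi$ is a small set of coordinates, $(Q_\xi,R_\xi)$ is a type over $P_{m_\xi}$, and $j\in M$ is arbitrary.
\item A set $u$ of coordinates is \emph{hereditary} if $m_\xi\subseteq u$ for all $\xi\in u$. It is \emph{small} if it is hereditary and $|u|\leq\kappa$.
\item For hereditary $u$, the set $P_u$ consists of all functions $p$ with $\dom p\in[u]^{<\kappa}$ such that
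\[
\hat p(\xi):=(p\res m_\xi,\,p(\xi))\in R_\xi\qquad\text{for all }\xi\in\dom p.
\]
We put $p\leq q$ if $\dom p\supseteq\dom q$ and $p(\xi)\leq q(\xi)$ for all $\xi\in\dom q$.
\end{enumerate}
Let $I$ be the set of all coordinates and $\PP=P_I$. We write $\PP(\kappa)$ and $\PP^*(\kappa)$ for the partial orders $\PP$ given by the two choices of $M$.
\end{definition}

Every set of at most $\kappa$ coordinates is contained in a small set. Each type over $P_m$, with $m$ small, occurs at $|M|$ many coordinates. In particular $|\PP(\kappa)|=2^\kappa$.

\begin{lemma}\label{lem:meets}
Let $v\subseteq u$ be hereditary.
\begin{enumerate}
\item Directed families of size less than $\kappa$ have meets in $P_u$, and $p\mapsto p\res v$ preserves them.
\item Suppose that $u$ is small, and choose a witness $\B^\xi$ on $R_\xi$ for each $\xi\in u$. Then $P_u$ has a sweet cell system with the following properties. The terms of a convergent sequence $\langle p_i\rangle$ have the same domain, $\langle\hat p_i(\xi)\rangle$ is $\B^\xi$-convergent for each $\xi$ in this domain, and $p\mapsto p\res v$ preserves the meet of $\langle p_i\rangle$.
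\end{enumerate}
In both cases the meet $p$ satisfies $\hat p(\xi)=\bigwedge\{\hat p_i(\xi)\mid\xi\in\dom p_i\}$.
\end{lemma}

\begin{proof}
In (2), enumerate $u$ as $\{\xi_k\mid k<\kappa\}$. Let $\B_i$ consist of the sets
\[
\{p\in P_u\mid\dom p=a\text{ and }\hat p(\xi)\in U_\xi\text{ for all }\xi\in a\},
\]
where $a\subseteq\{\xi_k\mid k<i\}$ and $U_\xi\in\B^\xi_i$. Convergent sequences then converge at each coordinate.

In either case, let $\langle p_i\rangle$ be the given family. For $\xi\in\bigcup_i\dom p_i$, let $(r_\xi,p(\xi))$ be the meet in $R_\xi$ of those $\hat p_i(\xi)$ that are defined. Since $(Q_\xi,R_\xi)$ is a type, $r_\xi$ is the meet of the conditions $p_i\res m_\xi$.

If $v$ is hereditary and $r_\eta=p\res m_\eta$ for all $\eta\in v\cap\dom p$, then $p\res v$ is a condition and is the meet of the $p_i\res v$. Applying this to $v=m_\xi$ shows by induction on rank that $r_\xi=p\res m_\xi$ for all $\xi\in\dom p$. All assertions follow.
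\end{proof}

Strengthening a condition at some coordinates may violate the constraints at others. The next lemma repairs this. Order arbitrary functions $p$ with $p(\xi)\in Q_\xi$ as above. Call $p$ a \emph{precondition} if $|\dom p|<\kappa$ and for each $\xi\in\dom p$ there is $r\geq p\res m_\xi$ with $(r,p(\xi))\in R_\xi$. If $p$ is a precondition, $v$ is hereditary, $r\in P_v$ and $r\leq p\res v$, then
\[
p[r]:=r\cup p\res(I\setminus v)
\]
is a precondition.

\begin{lemma}\label{lem:repair}
If $u$ is hereditary, then every precondition with domain contained in $u$ has an extension in $P_u$.
\end{lemma}

\begin{proof}
Well-order $u$ compatibly with rank, and let $u_\alpha$ consist of its first $\alpha$ elements. We prove the statement for $u_\alpha$ by induction on $\alpha$.

Suppose that $u_{\alpha+1}=u_\alpha\cup\{\xi\}$ and $\xi\in\dom p$. Choose $(r_0,q_0)\in R_\xi$ with $q_0=p(\xi)$ and $r_0\geq p\res m_\xi$. Choose $p_0\in P_{u_\alpha}$ below $p\res u_\alpha$. Given $p_n$ and $(r_n,q_n)$ with $p_n\res m_\xi\leq r_n$, pick $(r_{n+1},q_{n+1})\leq(r_n,q_n)$ in $R_\xi$ with $r_{n+1}\leq p_n\res m_\xi$. Then pick $p_{n+1}\in P_{u_\alpha}$ below $p_n[r_{n+1}]$. Let $p_\omega$ and $(r_\omega,q_\omega)$ be the meets of the two sequences. We have $r_\omega=p_\omega\res m_\xi$, so $p_\omega\cup\{(\xi,q_\omega)\}$ is a condition below $p$.

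Now let $\alpha$ be a limit. We may assume that $\dom p$ is unbounded in $u_\alpha$, so there is an increasing cofinal sequence $\langle\alpha_i\mid i<\theta\rangle$ in $\alpha$ with $\theta<\kappa$. Build descending conditions $p_i\in P_{u_{\alpha_i}}$ with $p_i\leq p\res u_{\alpha_i}$. At step $i$, let $r$ be the meet of the earlier conditions and apply the induction hypothesis to $(p\res u_{\alpha_i})[r]$. The meet of all $p_i$ is as required.
\end{proof}

\begin{corollary}\label{cor:basic}
$\PP$ is ${<}\kappa$-directed closed and $\kappa^+$-Knaster. For hereditary $v\subseteq u$, restriction is a projection $P_u\to P_v$, and it is sweet if $u$ is small.
\end{corollary}

\begin{proof}
Only the Knaster property needs further argument. Given $\kappa^+$ conditions, we may assume that their domains form a $\Delta$-system with root contained in a small set $v$. We may also assume that their restrictions to $v$ lie in one cell of $P_v$. For two such conditions $p,q$, the function
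\[
(p\res v\wedge q\res v)\cup p\res(I\setminus v)\cup q\res(I\setminus v)
\]
is a precondition below both.
\end{proof}

Let $G$ be $\PP$-generic over $V$. For small $v$, the filter $G_v=G\cap P_v$ is $P_v$-generic, and it is closed under meets of descending sequences of length less than $\kappa$. Hence the quotient $\{p\in\PP\mid p\res v\in G_v\}$ is ${<}\kappa$-closed in $V[G_v]$. By the chain condition, every $\kappa$-sequence of ordinals in $V[G]$ belongs to some such $V[G_v]$. For every $\xi$, the set of conditions with $\xi$ in their domain is dense, by Lemma~\ref{lem:repair}.

Given a sweet projection $\pi\colon Q\to P_v$ with $v$ small, a \emph{$\pi$-coordinate} is a coordinate $\xi$ with $m_\xi=v$ whose type is given by $\pi$.

\begin{lemma}\label{lem:coord}
\begin{enumerate}
\item If $\xi$ is a $\pi$-coordinate, $p\in P_u$ and $q\leq p(\xi)$, then some $p'\leq p$ in $P_u$ satisfies $p'(\xi)\leq q$. Hence $\{p(\xi)\mid p\in G\}$ generates a $Q$-generic filter $G(\xi)$.
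\item If $\Xi\in V$ is a set of $\kappa$ many $\pi$-coordinates and $\pi(q)\in G$, then $q\in G(\xi)$ for some $\xi\in\Xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $\pi(q)\cup\{(\xi,q)\}$ is a condition below $p\res(v\cup\{\xi\})$. For (2), given $p\leq\pi(q)$, pick $\xi\in\Xi\setminus\dom p$. Then $p\cup\{(\xi,q)\}$ is a precondition.
\end{proof}

The following lemma is the source of all homogeneity. Let $u_0$ be small and let $D\subseteq P_{u_0}$ be a sweet dense subset. For hereditary $u\supseteq u_0$, write $P^D_u=\{p\in P_u\mid p\res u_0\in D\}$. By Lemma~\ref{lem:proj}, this is a sweet dense subset of $P_u$ when $u$ is small. In particular, $P_I^D$ is dense in $\PP$.

\begin{lemma}\label{lem:bf}
Let $u_0,w_0$ be small, let $D\subseteq P_{u_0}$ and $D'\subseteq P_{w_0}$ be sweet dense subsets, and let $h_0\colon D\to D'$ be an order isomorphism in $M$. Then there is a bijection $f\colon I\setminus u_0\to I\setminus w_0$ such that
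\[
h(p)=h_0(p\res u_0)\cup\{(f(\xi),p(\xi))\mid\xi\in\dom p\setminus u_0\}
\]
defines an isomorphism $h\colon P_I^D\to P_I^{D'}$. Given small sets $a,b$, we can arrange that $f[a\setminus u_0]\cap b=\emptyset$.
\end{lemma}

\begin{proof}
Call a bijection $f\colon u\setminus u_0\to w\setminus w_0$ an \emph{approximation} if
\begin{itemize}
\item $u\supseteq u_0$ and $w\supseteq w_0$ are hereditary,
\item $Q_{f(\xi)}=Q_\xi$ and $f[m_\xi\setminus u_0]=m_{f(\xi)}\setminus w_0$ for all $\xi\in u\setminus u_0$, and
\item the displayed formula defines an isomorphism $h\colon P_u^D\to P_w^{D'}$.
\end{itemize}
The empty map is an approximation. Unions of chains of approximations are approximations, since being a condition is checked one coordinate at a time.

\begin{claim*}
If $f$ is an approximation, $\xi\notin u$ and $m_\xi\subseteq u$, then there are $|M|$ many coordinates $\xi'$ such that $f\cup\{(\xi,\xi')\}$ is an approximation whenever $\xi'\notin w$.
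\end{claim*}

\begin{proof}[Proof of the Claim]
Put $m=m_\xi\cup u_0$ and $m'=w_0\cup f[m\setminus u_0]$. These sets are small, and $h$ restricts to an isomorphism $P^D_m\to P^{D'}_{m'}$. This restriction belongs to $M$, because $h_0$ and $f\res m$ do. Let
\[
E=\{p\in P^D_{m\cup\{\xi\}}\mid\xi\in\dom p\},\qquad R'=\{(h(p\res m),p(\xi))\mid p\in E\}.
\]
Then $R'$ is order isomorphic to $E$, and its projection to the first factor corresponds to the composition
\[
E\longrightarrow P^D_{m\cup\{\xi\}}\longrightarrow P^D_m\xrightarrow{\ h\ }P^{D'}_{m'}\longrightarrow P_{m'}.
\]
Each of these maps is a sweet projection, by Lemma~\ref{lem:proj} and Corollary~\ref{cor:basic}. So $(Q_\xi,R')$ is a type over $P_{m'}$. For $p\in P^D_u$ and $q\in Q_\xi$ we have
\[
(p\res m_\xi,q)\in R_\xi\iff(h(p)\res m',q)\in R'.
\]
Hence every coordinate $\xi'=\langle m',Q_\xi,R',j\rangle$ works.
\end{proof}

The claim also applies to $f^{-1}$. First add the elements of $a$ to the domain in order of rank, choosing images outside $b$. Then enumerate $I$ in order type $|M|$. At stage $\alpha$, add a small set containing the $\alpha$-th coordinate to the domain and to the range, again in order of rank. Since $|M|>\kappa$, fewer than $|M|$ coordinates are in use at any step, so the construction can be completed.
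\end{proof}

\begin{corollary}\label{cor:hom}
Let $w$ be small and let $\tau$ be a $P_w$-name.
\begin{enumerate}
\item\label{hom1} $\PP$ is weakly homogeneous. If $p\Vdash_\PP\varphi(\tau)$, then $p\res w\Vdash_\PP\varphi(\tau)$.
\item\label{hom2} Let $u$ be small, let $D\subseteq P_u$ be a sweet dense subset and let $\sigma\colon D\to P_w$ be a sweet projection. If $G$ is $\PP$-generic, then there is a $\PP$-generic $G'$ such that $V[G']=V[G]$ and $G'_w$ is generated by $\sigma[G\cap D]$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $q\leq p\res w$. Apply Lemma~\ref{lem:bf} to the identity on $P_w$, with $a\supseteq\dom p$ and $b\supseteq\dom q$. The resulting automorphism $h$ fixes $\tau$, and $q\cup h(p)\res(I\setminus w)$ is a precondition below $q$ and $h(p)$. So $q$ cannot force $\neg\varphi(\tau)$. Taking $w=\emptyset$ gives weak homogeneity.

(2) Let $\xi$ be a $\sigma$-coordinate and $w_0=w\cup\{\xi\}$. The map $h_0(d)=\sigma(d)\cup\{(\xi,d)\}$ is an isomorphism from $D$ onto the open dense set $\{p\in P_{w_0}\mid\xi\in\dom p\}$. Extend it to $h$ by Lemma~\ref{lem:bf}. Then $h(p)\res w=\sigma(p\res u)$, so the filter $G'$ generated by $h[G\cap P_I^D]$ is as required.
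\end{proof}

\section{The Hurewicz dichotomy at a given cardinal}\label{sec:local}

Throughout this section, $G$ is $\PP$-generic over $V$. We construct two sweet projections, one for each alternative of the dichotomy.

\subsection{Covering by $\kappa$-compact sets}

\begin{lemma}\label{lem:cover}
Let $v$ be small and let $\dot A\in M$ be a $P_v$-name for a subset of $\kk$. Then $\dot A^{G_v}$ is $\Kk$ in $V[G]$. In particular, $(\kk)^{V[G_v]}$ is $\Kk$ in $V[G]$.
\end{lemma}

\begin{proof}
For $C\subseteq\kk$, let $\tr_\alpha(C)=\{x\res\beta\mid x\in C,\ \beta<\alpha\}$. If $C$ is $\kappa$-compact and $\alpha<\kappa$, then this set has size less than $\kappa$.

Let $\KK$ consist of the triples $(p,\alpha,\dot C)$ such that $p\in P_v$, $\alpha<\kappa$, $p$ forces that $\dot C$ is a $\kappa$-compact subset of $\dot A$ of size at most $\kappa$, and $p$ decides $\tr_\alpha(\dot C)$. Put $(p',\alpha',\dot C')\leq(p,\alpha,\dot C)$ if $p'\leq p$, $\alpha'\geq\alpha$ and
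\[
p'\Vdash\dot C\subseteq\dot C'\ \wedge\ \tr_\alpha(\dot C')=\tr_\alpha(\dot C).
\]
We use names for elements of $\mathrm H(\kappa^+)$ and identify equivalent triples. Note that every condition has extensions with the same $\dot C$ and any larger $\alpha$. Let $\pi(p,\alpha,\dot C)=p$.

\begin{claim*}
The map $\pi\colon\KK\to P_v$ is a sweet projection.
\end{claim*}

\begin{proof}[Proof of the Claim]
Clearly $\pi$ is a projection. A directed family $\langle(p_i,\alpha_i,\dot C_i)\rangle$ of size less than $\kappa$ has the meet $(\bigwedge_ip_i,\sup_i\alpha_i,\dot C)$, where $\dot C$ names $\bigcup_i\dot C_i$. Indeed, the relevant trace of $\dot C$ is forced to be the union of the decided sets $\tr_{\alpha_i}(\dot C_i)$.

Fix a sweet cell system $\B$ on $P_v$ that is closed under intersections. Define
\begin{align*}
B(U,\alpha,t)&=\{(p,\alpha,\dot C)\in\KK\mid p\in U\text{ and }p\Vdash\tr_\alpha(\dot C)=\check t\},\\
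O(W,\beta,t')&=\{(p,\alpha,\dot C)\in\KK\mid\text{some }r\in W\text{ with }r\leq p\text{ forces }\tr_\beta(\dot C)=\check t'\}.
\end{align*}
The $i$-th family of cells on $\KK$ consists of the sets $B(U,\alpha,t)$ and $B(U,\alpha,t)\cap O(W,\beta,t')$. Here $U,W\in\B_i$, $\alpha,\beta<i$, and $t,t'$ are among the first $i$ elements of a fixed enumeration of $\mathrm H(\kappa)$.

Let $\langle(p_i,\alpha,\dot C_i)\mid i<\kappa\rangle$ be convergent. Then so is $\langle p_i\rangle$. Let $p=\bigwedge_ip_i$, and let $\dot C$ name $\bigcup_i\dot C_i$.

Suppose that $r\leq p_0$ lies in a cell $W$ and forces $\tr_\beta(\dot C_0)=\check t'$. We find a convergent sequence $\langle r_i\rangle$ in $W$ with $r_0=r$ such that, for all large $i$,
\begin{equation}\label{eq:wit}
r_i\leq p_i\quad\text{and}\quad r_i\Vdash\tr_\beta(\dot C_i)=\check t'.
\end{equation}
If $\kappa$ is not inaccessible, let $r_i=r$. If $\kappa$ is inaccessible and $i$ is large, then the first term of our sequence lies in $O(\B_i(r),\beta,t')$. Hence so does the $i$-th term, and we choose a witness $r_i\in\B_i(r)$ for this. For the remaining $i$, let $r_i=r$.

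The meet of the $r_i$ extends $r$ and forces $\tr_\beta(\dot C_i)=\tr_\beta(\dot C_0)$ for all large $i$. By density, $p$ forces that for every $\beta$ this equation holds for all large $i$.

It follows that $p$ forces $\dot C$ to be $\kappa$-compact. Given an open cover, there is $\beta<\kappa$ such that fewer than $\kappa$ of its members cover all the sets $N_{x\res\beta}$ with $x\in C_0$. These members cover $C_i$ for all large $i$, and fewer than $\kappa$ many $\kappa$-compact sets remain.

Thus $(p,\alpha,\dot C)$ is a condition. It is the meet of the sequence, and it lies in every set $B(U,\alpha,t)$ containing the sequence. Finally, suppose that all terms lie in $O(W,\beta,t')$. Starting from a witness $r$ for the first term, we can choose the $r_i\in W$ above so that \eqref{eq:wit} holds for \emph{all} $i$. Their meet lies in $W$ and shows that $(p,\alpha,\dot C)\in O(W,\beta,t')$.
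\end{proof}

Fix a set $\Xi\in V$ of $\kappa$ many $\pi$-coordinates. For $\xi\in\Xi$, put
\[
K_\xi=\bigcup\{\dot C^{G_v}\mid(p,\alpha,\dot C)\in G(\xi)\}\subseteq\dot A^{G_v}.
\]
If $p\in G_v$ forces $\dot x\in\dot A$, then Lemma~\ref{lem:coord}(2), applied to $(p,0,\{\dot x\})$, gives $\dot x^{G_v}\in K_\xi$ for some $\xi\in\Xi$. So $\dot A^{G_v}=\bigcup_{\xi\in\Xi}K_\xi$.

It remains to show that $K_\xi$ is $\kappa$-compact. Let $p_0\in\PP$ with $\xi\in\dom p_0$ force that $\dot{\mathcal U}$ is an open cover of $\dot K_\xi$. By Lemmas~\ref{lem:compact} and~\ref{lem:coord}(1), there are descending conditions $p_n$, with $p_n(\xi)=(r_n,\alpha_n,\dot C_n)$, such that $p_{n+1}$ forces that fewer than $\kappa$ members of $\dot{\mathcal U}$ cover all the sets $N_{x\res\alpha_{n+1}}$ with $x\in\dot C_n$. The meet of the $p_n$ has value $(r,\alpha,\dot C)$ at $\xi$, where $\alpha=\sup_n\alpha_n$ and $\dot C$ names $\bigcup_n\dot C_n$.

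Extend this meet to a condition whose value at $\xi$ lies below some $(r',\alpha+1,\dot C)$. That condition forces that every element of $\dot K_\xi$ agrees below $\alpha$ with an element of some $\dot C_n$. Hence it forces that $\dot{\mathcal U}$ has a subcover of size less than $\kappa$.
\end{proof}

\subsection{Trees of generic filters}

Fix small sets $v\subseteq w$. Equip $P_v$ and $P_w$ with cell systems as in Lemma~\ref{lem:meets}, closed under intersections. Let $\mathcal U$ be the set of cells of $P_w$ if $v=\emptyset$, and let $\mathcal U=\{P_w\}$ otherwise.

\begin{definition}
The partial order $\TT$ consists of all triples $e=(r,a,U)$ such that:
\begin{enumerate}
\item $r\in P_v$, and $a,U$ are functions on a nonempty subtree $T_e$ of $\klk$ of size less than $\kappa$;
\item $a(s)\in U(s)\in\mathcal U$ and $r\leq a(s)\res v$ for all $s\in T_e$;
\item $a(t)\leq a(s)$ whenever $s\subseteq t\in T_e$.
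\end{enumerate}
We put $(r',a',U')\leq(r,a,U)$ if $r'\leq r$, $U'\supseteq U$, and $a'(s)\leq a(s)$ for all $s\in T_e$.
\end{definition}

A cell of $\TT$ is specified by $T_e$, $U$, a cell for $r$, and a cell for each $a(s)$. It belongs to the $i$-th family if $T_e$ is contained in the first $i$ nodes of a fixed enumeration of $\klk$ and all cells involved belong to the $i$-th families. Tame families then have meets, computed componentwise. The requirement $a(s)\in U(s)$ survives because cells are closed under these meets, and $r\leq a(s)\res v$ survives by Lemma~\ref{lem:meets}. So $\pi(r,a,U)=r$ is a sweet projection from $\TT$ to $P_v$.

We will repeatedly add nodes to a condition $e=(r,a,U)$ as follows.
\begin{itemize}
\item[$(*)$] Suppose that $t\notin T_e$, that $q\in P_w$ lies below $a(s)$ for all $s\in T_e$ with $s\subseteq t$, and that $r'\leq r,\,q\res v$. Replace $r$ by $r'$. Give every initial segment of $t$ outside $T_e$ the value $q$ and any member of $\mathcal U$ containing $q$. The result is a condition below $e$.
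\end{itemize}
We can always take $r'=r$ and let $q$ be the meet of these $a(s)$. So every node belongs to $T_e$ for densely many $e$.

Let $\xi$ be a $\pi$-coordinate. For each $y\in(\kk)^{V[G]}$, let $H^y$ be the upward closure in $P_w$ of
\[
\{a(s)\mid e=(r,a,U)\in G(\xi),\ s\in T_e,\ s\subseteq y\}.
\]

\begin{lemma}\label{lem:branch}
For every $y\in(\kk)^{V[G]}$ there is a $\PP$-generic filter $G'$ over $V$ with $V[G']=V[G]$, $G'_w=H^y$ and $G'_v=G_v$.
\end{lemma}

\begin{proof}
Choose a small set $u\supseteq v\cup\{\xi\}$ and a $P_u$-name $\dot y$ for an element of $\kk$ with value $y$. For $p\in P_u$ with $\xi\in\dom p$, write $p(\xi)=(r_p,a_p,U_p)$, so that $r_p=p\res v$. Let $T_p=\dom a_p$ and $\alpha_p=\sup\{\lh s+1\mid s\in T_p\}$.

Let $D_0$ be the set of those $p$ that decide $\dot y\res\alpha_p$, and call the decided value $y_p$. Note that $y_p\notin T_p$. The set $D_0$ is dense: take the meet of a descending sequence in which $p_{n+1}$ decides $\dot y\res\alpha_{p_n}$. For $p\in D_0$, define
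\[
\sigma(p)=\bigwedge\{a_p(s)\mid s\in T_p,\ s\subseteq y_p\}\in P_w.
\]
Then $\sigma$ is order-preserving and $r_p\leq\sigma(p)\res v$. Put
\[
D=\{p\in D_0\mid\sigma(p)\res v=r_p\}.
\]
Equip $P_u$ with the cell system of Lemma~\ref{lem:meets}, using the cells of $\TT$ at $\xi$.

\begin{claim*}
If $\langle p_i\rangle$ is a tame family in $P_u$ with all $p_i\in D_0$ and meet $p$, then $p\in D_0$, $\sigma(p)=\bigwedge_i\sigma(p_i)$ and $\sigma(p)\res v=\bigwedge_i(\sigma(p_i)\res v)$. If all $p_i$ lie in $D$, then so does $p$.
\end{claim*}

\begin{proof}[Proof of the Claim]
In the directed case, $T_p=\bigcup_iT_{p_i}$ and $\alpha_p=\sup_i\alpha_{p_i}$, so $p$ decides $\dot y\res\alpha_p$ to be $\bigcup_iy_{p_i}$. In the convergent case, all $T_{p_i}$ equal $T_p$, and all $y_{p_i}$ are equal because the $p_i$ are compatible. In both cases, if $s\in T_{p_i}$ and $s\subseteq y_p$, then $s\subseteq y_{p_i}$.

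Hence $\sigma(p)$ and $\bigwedge_i\sigma(p_i)$ are both the meet of all $a_{p_i}(s)$ with $s\in T_{p_i}$ and $s\subseteq y_p$. For fixed $s$ these conditions form a tame family, and for fixed $i$ they form a descending chain. So the same computation applies to their restrictions to $v$. The last assertion follows since $r_p=\bigwedge_ir_{p_i}$.
\end{proof}

By $(*)$ with $t=y_p$ and Lemma~\ref{lem:coord}(1), we have:
\begin{equation}\label{eq:lift}
\text{if $p\in D_0$, $q\leq\sigma(p)$ and $q\res v\leq r_p$, then some $p'\leq p$ in $D_0$ has $\sigma(p')\leq q$.}
\end{equation}
Since restriction to $v$ is a projection, below any condition we can therefore find descending $p_n\in D_0$ with $\sigma(p_{n+1})\res v\leq r_{p_n}\leq\sigma(p_n)\res v$. By the claim, their meet lies in $D$. Thus $D$ is dense, and the claim shows that it is a sweet dense subset of $P_u$.

For $p\in D$, every $q\leq\sigma(p)$ satisfies $q\res v\leq r_p$. So \eqref{eq:lift} gives the lifting property required of a projection. The range of $\sigma\res D$ is dense, since any $q\in P_w$ can be placed at the root of a condition in $\TT$. Hence $\sigma\res D$ is a sweet projection.

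Corollary~\ref{cor:hom}\ref{hom2} now yields $G'$ such that $V[G']=V[G]$ and $G'_w$ is generated by $\sigma[G\cap D]$. Since $\sigma(p)\res v=p\res v$ on $D$, we have $G'_v=G_v$. Every generator of $H^y$ lies above some $\sigma(p)$ with $p\in G\cap D$. Conversely, given such a $p$, choose $e=(r,a,U)\in G(\xi)$ below $p(\xi)$ with $y_p\in T_e$. Then $a(y_p)\leq\sigma(p)$. So $G'_w=H^y$.
\end{proof}

\subsection{Proof of the dichotomy}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:strong}]
The properties of the partial orders were established in Corollaries~\ref{cor:basic} and~\ref{cor:hom}. The conclusions about the Hurewicz dichotomy follow from the other assertions by Fact~\ref{fact}.

Let $A=\{x\in\kk\mid\varphi(x,z)\}$ in $V[G]$, where $z$ consists of an element of $V$ and a $\kappa$-sequence of ordinals. Choose a small $v$ and a $P_v$-name $\dot z$ for $z$. If $z\in V$, take $v=\emptyset$.

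We first describe a construction used in both parts of the proof. Suppose that $w\supseteq v$ is small, $\dot x$ is a $P_w$-name for an element of $\kk$, and $p^*\in G_w$ forces $\varphi(\dot x,\dot z)$ in $\PP$. Form $\TT$ for $v$ and $w$. Let $e^*\in\TT$ have first component $p^*\res v$, tree $\{\emptyset\}$, and value $p^*$ at the root. By Lemma~\ref{lem:coord}(2), there is a coordinate $\xi$ with $e^*\in G(\xi)$. Then $p^*\in H^y$ for all $y$, so Lemma~\ref{lem:branch} shows that
\[
g(y)=\dot x^{H^y}
\]
defines a function $g\colon\kk\to A$ in $V[G]$. If $(r,a,U)\in G(\xi)$ and $a(s)$ forces $\check t\subseteq\dot x$, then $g[N_s]\subseteq N_t$. As every $H^y$ is generic, $g$ is continuous.

\medskip\noindent\emph{Perfect trees.}
Suppose first that $A\subseteq V[G_v]$. Then $A$ is contained in a $\Kk$ set by Lemma~\ref{lem:cover}. Moreover, Corollary~\ref{cor:hom}\ref{hom1} shows that $A$ is the value of the name
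\[
\dot A=\{(\dot x,r)\mid r\in P_v,\ r\Vdash_\PP\varphi(\dot x,\dot z)\},
\]
where $\dot x$ ranges over nice $P_v$-names for elements of $\kk$. If $M=\mathrm H((2^\kappa)^+)$, then $\dot A\in M$, so $A$ itself is $\Kk$ by the same lemma.

Otherwise, Corollary~\ref{cor:hom}\ref{hom1} lets us choose $w,\dot x,p^*$ as above such that $p^*$ also forces $\dot x\notin V[\dot G_v]$. Let $e=(r,a,U)\leq e^*$ and $s\in T_e$. If $K$ is $P_v$-generic with $r\in K$, then $a(s)$ belongs to the quotient $P_w/K$ and forces that $\dot x$ is new. So there are $q_0,q_1\leq a(s)$ that force incompatible initial segments of $\dot x$, and there is $r'\leq r,\,q_0\res v,\,q_1\res v$. By $(*)$, we can place $q_0$ and $q_1$ at two new immediate successors of $s$. By genericity, $g$ is constant on no $N_s$, and Lemma~\ref{lem:tree}(1) applies. This proves Theorem~\ref{thm:main}\ref{main1} and Theorem~\ref{thm:strong}.

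\medskip\noindent\emph{Miller trees.}
Now let $\kappa$ be inaccessible and $v=\emptyset$, and suppose that $A$ is not eventually bounded. By Lemma~\ref{lem:cover} and Fact~\ref{fact}(2), the set $(\kk)^V$ is eventually bounded in $V[G]$. So we can choose $w,\dot x,p^*$ as above such that $p^*$ forces that no function in $V$ bounds $\dot x$ pointwise. Call a cell of $P_w$ \emph{good} if, for some $k<\kappa$, none of its members forces a bound below $\kappa$ on $\dot x(k)$.

\begin{claim*}
Every $q\leq p^*$ in $P_w$ lies in a good cell.
\end{claim*}

\begin{proof}[Proof of the Claim]
Suppose not, and fix $i_0>0$ such that $\B_{i_0}(q)$ is defined. Let $q_i=q$ for $i<i_0$. For each $k<\kappa$, choose $q_{i_0+k}\in\B_{i_0+k}(q)$ forcing a bound on $\dot x(k)$. This sequence is convergent. Its meet extends $p^*$ and forces that a function in $V$ bounds $\dot x$ pointwise, a contradiction.
\end{proof}

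By the claim and $(*)$, for every $s$ there are $t\supseteq s$ and $e=(r,a,U)\in G(\xi)$ below $e^*$ such that $U(t)$ is good, say for $k$. If $(r',a',U')\leq e$, then $a'(t)\in U(t)$. So for each $\gamma<\kappa$, some extension of $a'(t)$ forces $\dot x(k)\geq\gamma$, and we can place it at a new immediate successor of $t$. By genericity, $\{g(y)(k)\mid y\in N_t\}$ is unbounded in $\kappa$. Hence Lemma~\ref{lem:tree}(2) applies.

Finally, let $\kappa$ be inaccessible and let $A=p[T]$ be a $\mathbf\Sigma^1_1$ set that is not eventually bounded. Choose a small $v$ with $T\in V[G_v]$. As before, some $x\in A$ is not pointwise bounded by any function in $V[G_v]$. Work in $V[G_v]$, below a condition of the ${<}\kappa$-closed quotient that forces $\dot x\in p[T]$ and this property of $\dot x$. If some $q$ forced a bound on $\dot x(k)$ for every $k\geq\beta$, then an extension of $q$ deciding $\dot x\res\beta$ would force a pointwise bound. So Fact~\ref{fact}\ref{fact4} applies, and the proof of Theorem~\ref{thm:main}\ref{main2} is complete.
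\end{proof}

\section{The Hurewicz dichotomy at all regular cardinals}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $\vec\PP$ be the Easton support iteration that forces with $\PP(\nu)$, as defined in the current extension, at every uncountable regular $\nu$ with $\nu^{<\nu}=\nu$. Let $G$ be $\vec\PP$-generic. We use standard facts on such iterations from \cite[Sections 7--9]{Cu}; compare \cite[Lemma 4.1]{LMS}.

By induction, the following holds for every uncountable regular $\nu$. The partial order $\vec\PP_{\leq\nu}$ satisfies the $\nu^+$-chain condition and has a dense subset of size $\nu^+$. The tail above $\nu$ is ${<}\nu^+$-directed closed, and it is equivalent to the iteration above $\nu$ as defined in $V[G_{\leq\nu}]$.

Thus $\vec\PP$ preserves $\ZFC$ and adds no countable sequences, and every $\nu$-sequence of ordinals in $V[G]$ lies in $V[G_{\leq\nu}]$. By the chain condition, no regular cardinal above $\nu$ acquires cofinality $\nu$, so all cofinalities are preserved. Counting names gives $2^\nu=\nu^+$ for regular $\nu$, and $2^\mu=\mu^{\operatorname{cof}\mu}=\mu^+$ for singular $\mu$. The same applies to initial segments, so $\PP(\nu)$ is used at every uncountable regular $\nu$.

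\begin{claim*}
For every uncountable regular $\kappa$, the tail above $\kappa$ is weakly homogeneous in $V[G_{\leq\kappa}]$.
\end{claim*}

\begin{proof}[Proof of the Claim]
This is the usual argument for definable homogeneous iterands; see \cite{DF}. Given $p$ and $q$, define automorphisms $h_\nu$ of the initial segments of the tail by recursion. Since $\PP(\nu)$ is definable from $\nu$, the automorphism $h_\nu$ maps names for its elements to names for its elements. If $\nu$ lies in the support of $p$, follow this with a name for an automorphism of $\PP(\nu)$ that makes $h_\nu(p(\nu))$ compatible with $q(\nu)$. Use the identity at all other stages. These maps preserve supports, so they cohere at limit stages. The resulting automorphism maps $p$ to a condition compatible with $q$.
\end{proof}

Suppose that $A\subseteq\kk$ is defined in $V[G]$ by $\varphi(x,z)$, where $z$ consists of an element of $V$ and a $\kappa$-sequence of ordinals. Then $z\in V[G_{\leq\kappa}]$. By the claim, $x\in A$ if and only if the trivial condition of the tail forces $\varphi(\check x,\check z)$. So $A$ is definable in $V[G_{\leq\kappa}]$ from $z$ and $\kappa$, and Theorem~\ref{thm:main} applies over the ground model $V[G_{<\kappa}]$. Since $V[G]$ and $V[G_{\leq\kappa}]$ have the same subsets of $\kappa$, its conclusions persist to $V[G]$. The same holds for $\mathbf\Sigma^1_1$ sets.

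It remains to preserve a supercompact cardinal $\delta$. Let $\lambda\geq\delta$ be regular and $\theta=\lambda^+$, and let $j\colon V\to V'$ be a $\theta$-supercompactness embedding with critical point $\delta$. Inner models closed under $\nu$-sequences compute $\PP(\nu)$ correctly. By induction, $j(\vec\PP_{\leq\lambda})$ therefore begins with $\vec\PP_{\leq\theta}$, and $V'[G_{\leq\theta}]$ is closed under $\theta$-sequences in $V[G_{\leq\theta}]$. The rest of $j(\vec\PP_{\leq\lambda})$ is thus ${<}\theta^+$-closed in $V[G_{\leq\theta}]$.

Force with this rest up to stage $j(\delta)$, and lift $j$ to $V[G_{<\delta}]$. The pointwise image of $G_{[\delta,\lambda]}$ is generated by a directed set of size at most $\theta$. This set belongs to the extension of $V'$ and lies in a ${<}j(\delta)$-directed closed partial order, so it has a lower bound. Forcing below that bound lifts $j$ to $V[G_{\leq\lambda}]$, and yields a normal fine measure on $\mathcal P_\delta(\lambda)$ for this model. The measure has size $\theta$, so it belongs to $V[G_{\leq\theta}]$ by closure. The stages above $\lambda$ add no $\lambda$-sequences, so it witnesses that $\delta$ is $\lambda$-supercompact in $V[G]$.
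\end{proof}

\section{A failure of the dichotomy at weakly compact cardinals}\label{sec:failure}

We show that the restriction on parameters in Theorem~\ref{thm:main}\ref{main2} cannot be removed for our partial orders.

\begin{proposition}\label{prop:fail}
Let $\kappa$ be inaccessible and let $G$ be $\PP$-generic over $V$. In $V[G]$ there is a set, definable from an element of $V$ and an element of $\kk$, that is not eventually bounded and contains the body of no $\kappa$-Miller tree. If $\kappa$ is weakly compact in $V[G]$, then this set does not satisfy the Hurewicz dichotomy.
\end{proposition}

\begin{proof}
Work in $V[G]$. Call $h\in\kk$ \emph{dominating} if $f\leq^*h$ for all $f\in(\kk)^V$. Such functions exist by Lemma~\ref{lem:cover}. The relation of being eventually strictly smaller is well-founded, because $\kappa$ has uncountable cofinality. So there is a dominating $d$ such that no dominating function is eventually strictly below $d$. For a dominating $h\leq d$, define $x_h\in\kk$ by
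\[
x_h(2k)=h(k),\qquad x_h(2k+1)=\min\{i\geq k\mid h(i)=d(i)\}.
\]
Let $A$ be the set of all these $x_h$.

\begin{claim*}
$A$ is not eventually bounded.
\end{claim*}

\begin{proof}[Proof of the Claim]
In $V$, consider $\kappa$-Hechler forcing. Its conditions are pairs $(s,f)\in\klk\times\kk$, and $(s',f')\leq(s,f)$ if $s'\supseteq s$, $f'\geq f$ and $s'(i)\geq f(i)$ for all $i\in\dom s'\setminus\dom s$. It is sweet, with cells that fix $s$ and an initial segment of $f$. So it gives a type over $P_\emptyset$.

Given $b\in\kk$, choose a small $v$ with $b,d\in V[G_v]$, and a coordinate $\xi\notin v$ of this type. Then $G(\xi)$ is generic over $V[G_v]$, and its generic function $h$ is dominating. Given $(s,f)$, we have $f(i)<d(i)$ for all large $i$, and we may extend $s$ by copying $f$ for as long as we like. By genericity, there are unboundedly many $k$ such that $h<d$ on the interval $[k,b(2k+1)]$. Hence $x_{\min(h,d)}\not\leq^*b$.
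\end{proof}

Suppose that $S$ is a $\kappa$-Miller tree with $[S]\subseteq A$. For $t\in S$, put
\[
h_t(i)=\min\{x(2i)\mid t\subseteq x\in[S]\}.
\]
Every $f\in(\kk)^V$ satisfies $f\leq^*h_t$ for some $t$. Otherwise the closure of $S$ would let us build a branch $x$ with $x(2i)<f(i)$ for unboundedly many $i$. By the chain condition, any $\kappa$ elements of $(\kk)^V$ have a $\leq^*$-upper bound in $V$. Since $|S|=\kappa$, it follows that some $h_t$ is dominating.

Take a node above $t$ with $\kappa$ many immediate successors. The even coordinates of elements of $A$ are bounded by $d$, so this node has length $2k+1$ for some $k$. Thus $x(2k+1)$ takes arbitrarily large values on branches through $t$. This gives $h_t(i)<d(i)$ for all $i\geq k$, contradicting the choice of $d$. The last assertion of the proposition follows from Fact~\ref{fact}(2) and~(3).
\end{proof}

\section{Concluding remarks and open questions}

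At cardinals that are not weakly compact, the Hurewicz dichotomy for definable sets has no large cardinal strength, even in its strong form. At weakly compact cardinals, the argument above uses only that $(\kk)^V$ has a minimal upper bound and that the model contains sufficiently generic functions for the ground model Hechler forcing. So a different construction would be needed to allow arbitrary parameters there.

\begin{question}
Suppose that $\kappa$ is weakly compact and the Hurewicz dichotomy holds for all subsets of $\kk$ definable from a $\kappa$-sequence of ordinals. Must $\kappa^+$ be inaccessible in $L$?
\end{question}

The partial order of \cite[Theorem 1.7]{LMS} is definable over $\mathrm H(\kappa^+)$, and this is used there to preserve strongly unfoldable cardinals in the global iteration. Our $\PP(\kappa)$ is defined over the larger structure $C_{\kappa^+}$, and we have only proved the preservation of supercompact cardinals.

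\begin{question}
Is there a partial order as in Theorem~\ref{thm:main} that is uniformly definable over $\langle\mathrm H(\kappa^+),\in\rangle$?
\end{question}

\end{document}
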